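\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Skitovich--Darmois theorem for infinite linear forms with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\LARGE Abstract}
\end{center}

This paper settles Linnik's problem of extending the Skitovich--Darmois theorem to infinite sums. If two convergent series $\sum a_jX_j$ and $\sum b_jX_j$ in independent random variables have independent sums, then every $X_j$ with $a_jb_j\neq 0$ is Gaussian. The variables and the coefficients may be real or complex. No moments are assumed, and the bound on the ratios of the coefficients required by Ramachandran and by Ibragimov is removed. The proof starts by differentiating the equation for the logarithms of the characteristic functions in a space of generalized functions. For nonsingular matrix coefficients the corresponding statement is shown to be false in every dimension $d\geq 2$. Consequences for source separation and blind deconvolution are given.

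\section{Introduction}

The subject of this paper is the product equation for characteristic functions that expresses independence of two linear forms. Kagan, Linnik and Rao (1973) give the classical theory of this equation, Forr\'e (2026) explains its role in independent component analysis, and Feldman (2026) reviews its generalizations.

Let $X_1,X_2,\ldots$ be independent random variables and consider
\begin{equation}
L_1=\sum_j a_jX_j,\qquad L_2=\sum_j b_jX_j.  \label{forms}
\end{equation}
If $\phi_j$ is the characteristic function of $X_j$, then independence of $L_1$ and $L_2$ means that
\begin{equation}
\prod_j\phi_j(a_ju+b_jv)=\prod_j\phi_j(a_ju)\prod_j\phi_j(b_jv).  \label{prod}
\end{equation}
For finite sums Darmois (1953) and Skitovich (1954) proved that (\ref{prod}) forces each variable that enters both forms to be Gaussian. Ghurye and Olkin (1962) obtained the same conclusion for random vectors and nonsingular matrix coefficients. Complex variables are treated in Eriksson and Koivunen (2006).

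Infinite sums arise in blind deconvolution (Donoho, 1981). An independent sequence $\xi_j$ passes through an unknown filter, and a second filter is adjusted until the output
\begin{equation}
\eta_t=\sum_{j\in\mathbb{Z}}c_{t-j}\xi_j  \label{filter}
\end{equation}
is again independent. Any two outputs are forms of type (\ref{forms}). The input is identified if independence of the outputs is possible only when the combined filter $c$ has a single nonzero coefficient.

The problem of extending the Skitovich--Darmois theorem to infinite forms was posed by Linnik; see Feldman (2026) for the history. After work by Mamay (1960), Ramachandran (1967, Theorem 8.2.2) proved the extension when both sequences $a_j/b_j$ and $b_j/a_j$ are bounded. Ibragimov (2013) showed that it is enough for one of them to be bounded, and this appears to be the best result available. Matrix versions under boundedness conditions are due to Zinger (1979) and Ibragimov (2014), and Feldman (2026) carries Ibragimov's theorem over to a class of groups. These conditions exclude simple cases. For the filter $c_j=2^{-j^2}$ in (\ref{filter}), both ratio sequences are unbounded for every pair of outputs.

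It is proved here that for real or complex coefficients no condition on the ratios is needed (Theorem \ref{main}). For nonsingular matrices, in contrast, some condition is needed in every dimension $d\geq 2$ (Theorem \ref{counter}).

The classical argument for real infinite forms runs as follows. The bound on the ratios allows the tails of the two forms to be compared, which gives moments. The logarithm of (\ref{prod}) is then differentiated twice in $v$ at $v=0$, which shows that $\sum(b_j/a_j)^2\log\phi_j(a_ju)$ is a quadratic polynomial. A decomposition theorem for such weighted sums completes the proof, provided that the weights stay away from zero. Without the bound on the ratios, the first and the last of these steps are both unavailable.

The starting point here is taken from Zinde-Walsh (2014), who studies product equations that arise from independence in measurement error models. She places the equations in spaces of generalized functions, where derivatives always exist and differentiation is continuous. For (\ref{prod}) this means that the series of logarithms can be differentiated term by term before any moment is known to exist. Four questions then have to be answered. 1. Does the differentiated equation imply that moments exist? 2. Which equations for the cumulants have weights that stay away from zero? 3. Are their solutions all Gaussian? 4. What happens for matrix coefficients?

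Section 2 answers the first two questions. The useful equations come from differentiating equally often, or almost equally often, in $u$ and in $v$, and they concern the variables $\sqrt{a_jb_j}\,X_j$. Section 3 solves these equations and proves the main theorem. Section 4 constructs the matrix counterexample by repeated deconvolution. Section 5 gives the consequences for identification.

\section{The independence equation in generalized functions}

\subsection{Spaces and assumptions}

For an open set $\Omega$ in a Euclidean space, $D(\Omega)$ denotes the space of infinitely differentiable functions with compact support in $\Omega$. Its dual $D^{\ast}(\Omega)$ is the space of generalized functions, taken with the weak topology (Schwartz, 1966). A uniformly convergent series of continuous functions converges in $D^{\ast}(\Omega)$ and can be differentiated there term by term.

We identify $\mathbb{C}$ with $\mathbb{R}^2$. A complex random variable $X$ has characteristic function $E\exp(i\Re(\zeta X))$, $\zeta\in\mathbb{C}$. It is called Gaussian if $\Re(\zeta X)$ is normal for every $\zeta$; constants count as normal. Real variables are a special case.

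Three classical theorems will be used. By Cram\'er's theorem, independent real variables with a normal sum are normal. By Marcinkiewicz's theorem, a characteristic function that is the exponential of a polynomial is normal. Both can be found in Lukacs (1970). By Pringsheim's theorem, a power series with nonnegative coefficients and radius of convergence $R\in(0,\infty)$ is singular at the point $R$.

\medskip
\textbf{Assumption 1.} \textit{The complex random variables $X_j$ are independent and $a_j,b_j\in\mathbb{C}$. The two series in (\ref{forms}) converge almost surely, and $L_1$ and $L_2$ are independent.}
\medskip

The second assumption is a normalization and is removed in the proof of Theorem \ref{main}.

\medskip
\textbf{Assumption 2.} \textit{Each $X_j$ has the same distribution as $-X_j$, and $|a_j|^2+|b_j|^2=1$.}
\medskip

Both assumptions hold for the rest of this section. Define
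\[
\gamma_j=|a_jb_j|\leq \tfrac12,\qquad J=\{j:\gamma_j>0\},\qquad \tau_j=E\min(|X_j|^2,1).
\]
The real and imaginary parts of the series (\ref{forms}) are four convergent series of independent symmetric variables. The squares of their $j$th terms add up to $|X_j|^2$. The three series theorem therefore gives
\begin{equation}
\sum_j\tau_j<\infty .  \label{tau}
\end{equation}
In particular the family $\{X_j\}$ is tight.

The functions $\phi_j$ are real, and $0\leq 1-\phi_j(\zeta)\leq 2E\min(|\zeta X_j|^2,1)$. By tightness there is $r_0\in(0,1]$ such that $\phi_j\geq 1/2$ for all $j$ on the disc $\Omega_0=\{|\zeta|<r_0\}$. On this disc $\lambda_j=\log\phi_j$ is continuous and $|\lambda_j|\leq 4\tau_j$.

\subsection{Differentiation without moments}

On the ball $\Omega=\{(u,v)\in\mathbb{C}^2:|u|^2+|v|^2<r_0^2\}$ define $f_j(u,v)=\lambda_j(a_ju+b_jv)$. The series $\sum f_j$ converges uniformly by (\ref{tau}). By (\ref{prod}) its sum is a function of $u$ plus a function of $v$. Hence
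\begin{equation}
\sum_j\partial f_j=0\quad\text{in }D^{\ast}(\Omega)  \label{mixed}
\end{equation}
for every partial derivative $\partial$ that involves both a coordinate of $u$ and a coordinate of $v$. The terms with $j\notin J$ are zero.

\medskip
\textbf{Lemma 1.} \textit{There is a constant $c$ such that for real $t$ with $|t|<r_0$}
\begin{equation}
\sum_j\gamma_j^2\,\frac{1}{2\pi}\int_0^{2\pi}\lambda_j(te^{i\theta})\,d\theta=-ct^2.  \label{quad}
\end{equation}

\begin{proof}
Let $\rho\in D(\Omega_0)$ be invariant under rotations. A smooth even function of $t$ is a smooth function of $t^2$ (Whitney, 1943), so $\rho(\zeta)=\chi(|\zeta|^2)$ with $\chi$ smooth. Define $\psi\in D(\Omega)$ by
\[
\psi(u,v)=-\pi^{-1}\chi'(|u|^2+|v|^2).
\]
For fixed $j$ the change of variables $\zeta=a_ju+b_jv$, $\zeta'=-\bar b_ju+\bar a_jv$ is unitary. The integral of $\psi$ over $\zeta'$ is therefore $-\int_0^\infty\chi'(|\zeta|^2+y)dy=\rho(\zeta)$, which is the same function for every $j$.

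Let $\Delta$ be the Laplacian on $\mathbb{C}$. For smooth $\lambda$ we have
\[
\Delta_u\Delta_v[\lambda(a_ju+b_jv)]=\gamma_j^2(\Delta^2\lambda)(a_ju+b_jv).
\]
Multiplying by $\psi$ and integrating by parts gives
\[
\int_\Omega\lambda(a_ju+b_jv)\,\Delta_u\Delta_v\psi=\gamma_j^2\int_{\Omega_0}\lambda\,\Delta^2\rho .
\]
Both sides are continuous under locally uniform convergence of $\lambda$, so the equality also holds for $\lambda=\lambda_j$. Put $\Lambda=\sum\gamma_j^2\lambda_j$. Summing over $j$ and using (\ref{mixed}) gives $\int\Lambda\,\Delta^2\rho=0$.

Let $\Lambda_0$ be the average of $\Lambda$ over rotations. This averaging is self-adjoint and commutes with $\Delta$, so $\Delta^2\Lambda_0=0$ in $D^{\ast}(\Omega_0)$. A rotation invariant harmonic generalized function on a disc is constant, by Weyl's lemma and the mean value property. Thus $\Delta\Lambda_0=-4c$ for some $c$, and for the same reason $\Lambda_0+c|\zeta|^2$ is constant. Its value at the origin is zero.
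\end{proof}

\subsection{Existence of moments}

Finite differences are a standard way to extract moments from an equation like (\ref{quad}), as in the Linnik--Zinger theory of $\alpha$-decompositions (see Ramachandran, 1967). Here the weights may tend to zero, so an estimate that is uniform in $j$ is required.

\medskip
\textbf{Lemma 2.} \textit{For every even $k\geq 4$, $\ \sum_{j\in J}\gamma_j^2E|X_j|^k<\infty$.}
\medskip

\begin{proof}
Write $k=2n$ and, for $h>0$,
\[
\nabla_hf=h^{-k}\sum_{l=-n}^{n}(-1)^l\binom{k}{n+l}f(lh).
\]
For smooth $f$ we have $|\nabla_hf|\leq\sup_{|t|\leq nh}|f^{(k)}(t)|$. For $f(t)=\cos ty$ we have $\nabla_hf=h^{-k}(2\sin(hy/2))^k$.

Put $\beta=\frac12(2/\pi)^k$. Let $U=\Re(e^{i\theta}X_j)$, whose characteristic function is $\phi_U(t)=\phi_j(te^{i\theta})$. We show that there are $C$ and $h_0\in(0,r_0/n)$, independent of $j$ and $\theta$, such that
\begin{equation}
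\nabla_h\log\phi_U\geq\beta E[U^kI(|U|\leq\pi/h)]-C\tau_j,\qquad 0<h<h_0.  \label{diff}
\end{equation}

Let $Y\in[-\pi/h,\pi/h]$ be congruent to $U$ modulo $2\pi/h$; at the endpoints give $Y$ the sign of $U$. Then $Y$ is symmetric, $|Y|\leq|X_j|$, and $Y=U$ when $|U|\leq\pi/h$. Its characteristic function $\varphi$ is smooth and equals $\phi_U$ at the points $lh$. Let $\mu_i=E|Y|^i$. Since $2|\sin(x/2)|\geq 2|x|/\pi$ for $|x|\leq\pi$,
\begin{equation}
\nabla_h\varphi\geq 2\beta\mu_k.  \label{lead}
\end{equation}

Fix $\epsilon\in(0,1/2)$. For $|t|\leq nh$,
\[
0\leq 1-\varphi(t)\leq\tfrac12n^2E\min(h^2|X_j|^2,\pi^2).
\]
By tightness this is at most $\epsilon$ for all $j$ and $\theta$ once $h$ is below some $h_0$.

By the chain rule, $(\log\varphi-\varphi)^{(k)}$ equals $(\varphi^{-1}-1)\varphi^{(k)}$ plus a fixed linear combination of products $\varphi^{-l}\varphi^{(k_1)}\cdots\varphi^{(k_l)}$. In these products $l\geq 2$, each $k_i\geq 1$ and $\sum k_i=k$. We have $|\varphi^{(i)}|\leq\mu_i$, and log-convexity of moments gives
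\[
\mu_{k_1}\cdots\mu_{k_l}\leq\mu_{k_1}\mu_{k-k_1}\leq\mu_1\mu_{k-1}.
\]
Therefore, with $C_k$ depending only on $k$,
\begin{equation}
|\nabla_h(\log\varphi-\varphi)|\leq 2\epsilon\mu_k+C_k\mu_1\mu_{k-1}.  \label{rest}
\end{equation}

Choose $T$ with $\Pr(|X_j|>T)\leq\epsilon^2$ for all $j$. The Cauchy--Schwarz inequality gives $\mu_1\leq T+\epsilon\mu_2^{1/2}\leq T+\epsilon\mu_k^{1/k}$. Since $k\geq 4$, there is $C'=C'(k,\epsilon,T)$ such that $T|y|^{k-1}\leq\epsilon y^k+C'\min(y^2,1)$ for all real $y$. Hence
\[
\mu_1\mu_{k-1}\leq T\mu_{k-1}+\epsilon\mu_k\leq 2\epsilon\mu_k+C'\tau_j.
\]
Take $\epsilon$ with $(2+2C_k)\epsilon\leq\beta$. Then (\ref{lead}) and (\ref{rest}) give $\nabla_h\log\varphi\geq\beta\mu_k-C_kC'\tau_j$, which implies (\ref{diff}).

Now apply $\nabla_h$ to (\ref{quad}). The right side gives zero, so by (\ref{diff})
\[
\beta\sum_j\gamma_j^2\,\frac{1}{2\pi}\int_0^{2\pi}E[U^kI(|U|\leq\pi/h)]\,d\theta\leq C\sum_j\tau_j .
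\]
Let $h\to 0$ and use monotone convergence. The average of $U^k$ over $\theta$ is a fixed positive multiple of $|X_j|^k$, and the lemma follows.
\end{proof}

\subsection{Equations for the cumulants}

Denote the $k$th cumulant of a real variable by $\kappa_k$. For $j\in J$ choose $s_j\in\mathbb{C}$ with $s_j^2=a_jb_j$. Fix $\omega\in\mathbb{C}$ with $|\omega|=1$, let $(X_j')$ be an independent copy of the sequence $(X_j)$, and define
\begin{equation}
Z_j=\Re(\omega s_jX_j)+\Im(\omega s_jX_j').  \label{Z}
\end{equation}
These real variables are independent and symmetric. In the real case with $\omega=1$, $Z_j$ has the distribution of $\sqrt{|a_jb_j|}\,X_j$.

\medskip
\textbf{Lemma 3.} \textit{With all sums taken over $J$,}

\textit{(a) $\sum EZ_j^{2m}<\infty$ and $\sum\gamma_j^{-m}EZ_j^{6m}<\infty$ for $m=1,2,\ldots$;}

\textit{(b) $\sum\kappa_k(Z_j)=0$ for $k=4,8,12,\ldots$;}

\textit{(c) $\sum\gamma_j^{-1}\kappa_k(Z_j)=0$ for $k=6,10,14,\ldots$.}
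\medskip

\begin{proof}
For even $k$ we have $EZ_j^k\leq 2^k\gamma_j^{k/2}E|X_j|^k$. Lemma 2 then gives all of (a) except $\sum EZ_j^2<\infty$. That sum is finite by (\ref{tau}), Lemma 2 and the inequality $\gamma_j|x|^2\leq\min(|x|^2,1)+\gamma_j^2|x|^4$.

Let $\kappa_{p,q}(X)$ be the joint cumulant of $p$ copies of $X$ and $q$ copies of $\bar X$. Suppose that $k=p+q$ is even, that $p=p_1+p_2$ and $q=q_1+q_2$, and that
\begin{equation}
p_1+q_1\geq 2,\qquad p_2+q_2\geq 2.  \label{range}
\end{equation}
For $j\in J$ the function $\lambda_j$ is smooth by Lemma 2. In terms of the usual complex derivatives,
\[
\partial_u^{p_1}\partial_v^{p_2}\partial_{\bar u}^{q_1}\partial_{\bar v}^{q_2}f_j
=a_j^{p_1}b_j^{p_2}\bar a_j^{q_1}\bar b_j^{q_2}\,(\partial_\zeta^p\partial_{\bar\zeta}^q\lambda_j)(a_ju+b_jv).
\]
By (\ref{range}) the coefficient has modulus at most $\gamma_j^2$. Since $\phi_j\geq 1/2$, the chain rule and H\"older's inequality bound the last factor by $E|X_j|^k$ times a constant that depends only on $k$. So the corresponding series (\ref{mixed}) converges uniformly. Its sum is continuous and is zero in $D^{\ast}(\Omega)$, hence zero at the origin. As $\partial_\zeta^p\partial_{\bar\zeta}^q\lambda_j(0)=(i/2)^k\kappa_{p,q}(X_j)$, we obtain
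\begin{equation}
\sum a_j^{p_1}b_j^{p_2}\bar a_j^{q_1}\bar b_j^{q_2}\kappa_{p,q}(X_j)=0,  \label{cum}
\end{equation}
with absolute convergence.

Put $W_j=\omega s_jX_j$, so that $\kappa_{p,q}(W_j)=\omega^{p-q}s_j^p\bar s_j^q\kappa_{p,q}(X_j)$. Multilinearity of cumulants gives
\begin{equation}
\kappa_k(Z_j)=2^{-k}\sum_{p+q=k}\binom{k}{q}\left(1+i^{-k}(-1)^q\right)\kappa_{p,q}(W_j).  \label{split}
\end{equation}
For $k=4,8,\ldots$ only even $p,q$ contribute to (\ref{split}), and for these
\[
s_j^p\bar s_j^q=(a_jb_j)^{p/2}(\bar a_j\bar b_j)^{q/2}.
\]
This monomial satisfies (\ref{range}), so (\ref{cum}) gives (b). For $k=6,10,\ldots$ only odd $p,q$ contribute. Since $s_j\bar s_j=\gamma_j$ and $a_j\bar a_j+b_j\bar b_j=1$, for these
\[
\gamma_j^{-1}s_j^p\bar s_j^q=(a_j\bar a_j+b_j\bar b_j)(a_jb_j)^{(p-1)/2}(\bar a_j\bar b_j)^{(q-1)/2}.
\]
Both monomials on the right satisfy (\ref{range}) because $k/2-1\geq 2$. Thus (\ref{cum}) gives (c).
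\end{proof}

The weights in (b) and (c) are at least $1$, whatever the ratios $a_j/b_j$ may be. However, each of the two equations covers only half of the even orders, so the classical decomposition theorems do not apply to them.

\section{Solutions to the equations: normality}

\subsection{Solving the cumulant equations}

Condition (b) says formally that the characteristic function $\phi$ of $\sum Z_j$ satisfies $\phi(t)\phi(it)=1$. This relation is known from van Dantzig's problem (Lukacs, 1968) and has non-Gaussian solutions, such as $\cos t/\cosh t$. The next theorem shows that condition (c) excludes them.

\begin{theorem}
\label{core}
Let $Z_j$ be finitely or countably many independent symmetric real random variables, and let $0<\gamma_j\leq 1$. If (a), (b) and (c) of Lemma 3 hold, then every $Z_j$ is normal.
\end{theorem}

\begin{proof}
There are four steps. Step 1 uses (b) to show that $Z=\sum Z_j$ has an exponential moment. Step 2 turns (c) into an equation between analytic functions. Step 3 derives from this equation a bound on the moment generating function of $Z$. Step 4 shows that this function is entire and identifies it.

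\medskip
Step 1. By (a) the series for $Z$ converges in mean square. For even $k$, $|\kappa_k(Z_j)|$ is at most a constant times $EZ_j^k$, and the odd cumulants vanish. So the cumulants of each order of the partial sums are bounded, and hence so are their moments. By uniform integrability $Z$ has all moments and $\kappa_k(Z)=\sum\kappa_k(Z_j)$.

Put $\alpha_n=EZ^{2n}/(2n)!$ and consider the formal series $\mathcal{A}(x)=\sum_{n\geq 0}\alpha_nx^n$. Its logarithm $\sum_{n\geq 1}\kappa_{2n}(Z)x^n/(2n)!$ is odd by (b). Thus $\mathcal{A}(x)\mathcal{A}(-x)=1$, and the coefficient of $x^{2l}$ gives
\begin{equation}
2\alpha_{2l}\leq\sum_{i\text{ odd},\ i<2l}\alpha_i\alpha_{2l-i},\qquad l\geq 1.  \label{even}
\end{equation}
For $n\geq 3$ the Cauchy--Schwarz inequality gives
\[
\alpha_n^2\leq\frac{(2n+2)(2n+1)}{2n(2n-1)}\alpha_{n-1}\alpha_{n+1}\leq 4\alpha_{n-1}\alpha_{n+1}.
\]
Consequently, for $x\geq 0$ and $n\geq 3$,
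\begin{equation}
\alpha_nx^n\leq\alpha_{n-1}x^{n-1}+\alpha_{n+1}x^{n+1}.  \label{odd}
\end{equation}
Let $G_N(x)=\sum_{l=1}^N\alpha_{2l-1}x^{2l-1}$ and $H_N(x)=\sum_{l=1}^N\alpha_{2l}x^{2l}$. By (\ref{odd}) and (\ref{even}),
\[
G_N(x)\leq\alpha_1x+2H_N(x)\leq\alpha_1x+G_N(x)^2.
\]
On the interval where $x\geq 0$ and $\alpha_1x<1/4$, this rules out $G_N(x)=1/2$. Since $G_N$ is continuous and $G_N(0)=0$, we have $G_N<1/2$ and $H_N<1/8$ on that interval for all $N$.

It follows that $M(z)=Ee^{zZ}=\mathcal{A}(z^2)$ has a radius of convergence $R\in(0,\infty]$, and that
\begin{equation}
M(z)M(iz)=1,\qquad|z|<R.  \label{dantzig}
\end{equation}

\medskip
Step 2. Let $M_j(z)=Ee^{zZ_j}$ and $0<r<R$. The remainders of the series for $Z$ are symmetric, so their moment generating functions are at least $1$ at $r$. Hence every partial product of the numbers $M_j(r)\geq 1$ is at most $M(r)$, and
\begin{equation}
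\sum_j(M_j(r)-1)<\infty .  \label{summable}
\end{equation}
Since $|M_j(z)-1|\leq M_j(|z|)-1$, the product $\prod M_j$ converges locally uniformly on $|z|<R$. It equals $M$ on the imaginary axis and therefore on the whole disc. By (\ref{dantzig}) no $M_j$ has a zero in the disc. So $K=\log M$ and $K_j=\log M_j$, taken to vanish at $0$, are analytic there, and $K=\sum K_j$.

With $\sigma_j^2=EZ_j^2$ define
\[
g_j(z)=K_j(z)-K_j(iz)-\sigma_j^2z^2=2\sum_{k=6,10,\ldots}\kappa_k(Z_j)\frac{z^k}{k!}.
\]
We check that $\sum\gamma_j^{-1}g_j$ converges absolutely and uniformly on $|z|\leq r$. By (\ref{summable}) we may omit finitely many terms and assume $M_j(r)\leq 3/2$, so that $|M_j(z)|\geq 1/2$. Let $\nu_{j,l}=E[|Z_j|^le^{r|Z_j|}]$. Then $\nu_{j,0}\leq 3$, and for $l\leq 6$ H\"older's inequality gives
\[
|M_j^{(l)}(z)|\leq\nu_{j,l}\leq 3\nu_{j,6}^{l/6}.
\]
By the chain rule $|K_j^{(6)}(z)|$ is at most an absolute constant times $\nu_{j,6}$. Taylor's formula then gives $|g_j(z)|\leq Cr^6\nu_{j,6}$ with an absolute constant $C$.

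Choose an integer $m\geq 2$ with $r'=rm/(m-1)<R$. Young's inequality, applied on the event $|Z_j|>1$, gives
\[
\gamma_j^{-1}Z_j^6e^{r|Z_j|}\leq e^r\gamma_j^{-1}Z_j^6+\gamma_j^{-m}Z_j^{6m}+e^{r'|Z_j|}I(|Z_j|>1).
\]
The expectations of the first two terms on the right are summable by (a). The last term is at most a constant times $\cosh(r'Z_j)-1$, so its expectations are summable by (\ref{summable}) at $r'$. This proves the claimed convergence.

The Taylor coefficients of the sum can therefore be computed term by term, and by (c) they all vanish:
\begin{equation}
\sum_j\gamma_j^{-1}g_j(z)=0,\qquad|z|<R.  \label{gsum}
\end{equation}

\medskip
Step 3. Let $0\leq t<R$. The function $t\mapsto M_j(it)$ is real, continuous and nonzero, so it is positive. Put $y_1=\sigma_j^2t^2/2$ and $y_2=t^4EZ_j^4/24$. The Taylor bounds for $\cosh$ and $\cos$ give
\[
M_j(t)\geq 1+y_2+y_1,\qquad 0<M_j(it)\leq 1+y_2-y_1.
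\]
Since $\log\frac{1+x}{1-x}\geq 2x$ for $0\leq x<1$,
\[
K_j(t)-K_j(it)\geq\frac{2y_1}{1+y_2}\geq 2y_1-2y_1y_2.
\]
Using $EZ_j^2\,EZ_j^4\leq EZ_j^6$ we obtain
\begin{equation}
g_j(t)+\frac{t^6}{24}EZ_j^6\geq 0.  \label{positive}
\end{equation}
Let $B=\frac{1}{24}\sum\gamma_j^{-1}EZ_j^6$, which is finite by (a). From (\ref{positive}), $\gamma_j^{-1}\geq 1$ and (\ref{gsum}),
\[
\sum_jg_j(t)\leq\sum_j\gamma_j^{-1}\left(g_j(t)+\frac{t^6}{24}EZ_j^6\right)=Bt^6.
\]
By (\ref{dantzig}) the left side equals $2K(t)-t^2EZ^2$. Thus
\begin{equation}
2\log M(t)\leq t^2EZ^2+Bt^6,\qquad 0\leq t<R.  \label{growth}
\end{equation}

\medskip
Step 4. Suppose that $R<\infty$. The characteristic function $\phi(z)=Ee^{izZ}$ is analytic on the strip $|\Im z|<R$, which contains the point $R$. By (\ref{dantzig}) and (\ref{growth}), $\phi(t)=1/M(t)$ is bounded away from zero on $[0,R)$, so $\phi(R)\neq 0$. Then $1/\phi$ continues $M$ analytically to a neighborhood of $R$. This contradicts Pringsheim's theorem, so $R=\infty$.

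Now $K$ is entire, and (\ref{growth}) gives $\Re K(z)\leq K(|z|)=O(1+|z|^6)$. By the Borel--Carath\'eodory inequality $K$ is a polynomial. Marcinkiewicz's theorem shows that $Z$ is normal. Cram\'er's theorem applied to $Z=Z_j+(Z-Z_j)$ shows that $Z_j$ is normal.
\end{proof}

\subsection{Infinite linear forms}

\begin{theorem}
\label{main}
Let $X_j$ be independent real or complex random variables, and let $a_j,b_j$ be arbitrary real or complex numbers. Suppose that $\sum a_jX_j$ and $\sum b_jX_j$ converge almost surely and that their sums are independent. Then $X_j$ is Gaussian for every $j$ with $a_jb_j\neq 0$.
\end{theorem}

\begin{proof}
Suppose first that Assumption 2 holds. By Lemma 3 and Theorem \ref{core}, the variables (\ref{Z}) are normal for every $\omega$ of modulus one. By Cram\'er's theorem $\Re(\omega s_jX_j)$ is normal for every such $\omega$. Since $s_j\neq 0$ for $j\in J$, $X_j$ is Gaussian.

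In general, discard the indices with $a_j=b_j=0$ and put $n_j=(|a_j|^2+|b_j|^2)^{1/2}$. Let $(\tilde X_j)$ be an independent copy of $(X_j)$. The variables $n_j(X_j-\tilde X_j)$ with coefficients $a_j/n_j$ and $b_j/n_j$ satisfy Assumptions 1 and 2. So $X_j-\tilde X_j$ is Gaussian when $a_jb_j\neq 0$. By Cram\'er's theorem $\Re(\zeta X_j)$ is then normal for every $\zeta$.
\end{proof}

This theorem contains the results of Ramachandran (1967) and Ibragimov (2013), and it extends the complex theorem for finite sums to series. Apart from convergence of the series, its hypotheses are exactly those of the finite theorem.

\medskip
\textbf{Remark 1.} \textit{Theorem \ref{main} also holds for random vectors in $\mathbb{R}^d$ with real scalar coefficients. It suffices to apply it to each linear functional of the vectors.}

\section{Matrix coefficients and deconvolution}

The complex case of Theorem \ref{main} covers vectors in $\mathbb{R}^2$ whose coefficient matrices are multiples of rotations. For finite sums the theorem of Ghurye and Olkin allows all nonsingular matrices. For series this is no longer true.

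The counterexample rests on deconvolution by an exponential law. Let $\mathcal{E}$ be a standard exponential variable, let $z$ be a fixed vector, and put $\ell_z(\xi)=1-iz^T\xi$. The vector $\mathcal{E}z$ has characteristic function $1/\ell_z$. Its law is removed from a convolution by the generalized function $\delta+\partial_z\delta$, whose Fourier transform is $\ell_z$. If $z=\theta z'+(1-\theta)z''$ with $0<\theta<1$, then $\ell_z=\theta\ell_{z'}+(1-\theta)\ell_{z''}$, and so
\begin{equation}
\frac{\ell_z}{\ell_{z'}\ell_{z''}}=\frac{1-\theta}{\ell_{z'}}+\frac{\theta}{\ell_{z''}}.  \label{mixture}
\end{equation}
Thus this deconvolution produces a probability distribution.

\begin{theorem}
\label{counter}
For every $d\geq 2$ there exist independent random vectors $X_j$ in $\mathbb{R}^d$ and nonsingular $d\times d$ matrices $A_j,B_j$ with the following properties. The series $\sum A_jX_j$ and $\sum B_jX_j$ converge absolutely almost surely and have independent sums. Every $X_j$ has finite moments of all orders, and no $X_j$ is Gaussian.
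\end{theorem}

\begin{proof}
It is enough to treat $d=2$. For larger $d$, append zero coordinates to the vectors and an identity block to the matrices.

\medskip
Step 1. We define $z_w=(x_w,y_w)\in\mathbb{R}^2\times\mathbb{R}^2$, with $x_w\neq 0$ and $y_w\neq 0$, for every finite binary word $w$. The length of $w$ is denoted $|w|$. For the empty word take $x_\emptyset=y_\emptyset=(1,0)^T$. Let $Q$ be the rotation through a right angle. Given $z_w$, put
\[
\theta_w=\frac{\sqrt{|x_w|}}{\sqrt{|x_w|}+\sqrt{|y_w|}},
\]
and for a number $\epsilon_w\in(0,1)$ define
\[
z_{w0}=\frac{(x_w-\epsilon_wQx_w,\ \epsilon_wQy_w)}{\theta_w},\qquad
z_{w1}=\frac{(\epsilon_wQx_w,\ y_w-\epsilon_wQy_w)}{1-\theta_w}.
\]
Then $z_w=\theta_wz_{w0}+(1-\theta_w)z_{w1}$. Choose $\epsilon_w$ so small that
\begin{equation}
\max\left(|y_{w0}|,\ |x_{w1}|,\ \sqrt{|x_{w0}||y_{w0}|},\ \sqrt{|x_{w1}||y_{w1}|}\right)\leq 4^{-|w|-1}.  \label{small}
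\end{equation}
This is possible because all four quantities tend to zero with $\epsilon_w$. In particular $\sqrt{|x_w||y_w|}\leq 4^{-|w|}$ for every word, including the empty one.

Let $A_w$ have columns $x_{w0},x_{w1}$ and let $B_w$ have columns $y_{w0},y_{w1}$. The columns of $A_w$ span the same space as $x_w,Qx_w$, and those of $B_w$ span the same space as $y_w,Qy_w$. Both matrices are therefore nonsingular. Their columns are nonzero, so the construction can be continued.

\medskip
Step 2. Let $X_w$ be distributed as $\mathcal{E}(1,0)^T$ with probability $1-\theta_w$ and as $\mathcal{E}(0,1)^T$ with probability $\theta_w$. Add one more vector $X_\ast$, distributed as $\mathcal{E}(1,0)^T$, with $A_\ast=B_\ast=I$. Take all these vectors independent. They have all moments, and none is Gaussian.

By the choice of $\theta_w$ and by (\ref{small}),
\begin{align*}
E(|A_wX_w|+|B_wX_w|)&=(1-\theta_w)(|x_{w0}|+|y_{w0}|)+\theta_w(|x_{w1}|+|y_{w1}|)\\
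&\leq 4\sqrt{|x_w||y_w|}+2\cdot 4^{-|w|-1}\leq 5\cdot 4^{-|w|}.
\end{align*}
There are $2^n$ words of length $n$, so both series converge absolutely almost surely. Denote the joint characteristic function of their sums by $\Phi(u,v)$.

\medskip
Step 3. Write $\ell_w$ for $\ell_{z_w}$. The pair $(A_\ast X_\ast,B_\ast X_\ast)$ has characteristic function $1/\ell_\emptyset$. By (\ref{mixture}) the pair $(A_wX_w,B_wX_w)$ has characteristic function $\ell_w/(\ell_{w0}\ell_{w1})$. The product over $\ast$ and the words of length less than $n$ telescopes, so
\[
\Phi(u,v)=\lim_{n\to\infty}\prod_{|w|=n}\frac{1}{1-ix_w^Tu-iy_w^Tv}.
\]
In this product replace $y_w$ by zero if $w$ ends in $0$, and replace $x_w$ by zero if $w$ ends in $1$. The new product has the form $F_n(u)\tilde F_n(v)$ with $F_n(0)=\tilde F_n(0)=1$.

All factors have modulus at most $1$. By (\ref{small}) each changes by at most $4^{-n}(|u|+|v|)$, so the product changes by at most $2^{-n}(|u|+|v|)$. Hence $F_n(u)\tilde F_n(v)\to\Phi(u,v)$. Setting $v=0$ or $u=0$ shows that $F_n(u)\to\Phi(u,0)$ and $\tilde F_n(v)\to\Phi(0,v)$. Therefore $\Phi(u,v)=\Phi(u,0)\Phi(0,v)$, and the sums are independent.
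\end{proof}

Thus the boundedness conditions in the matrix theorems of Zinger (1979) and Ibragimov (2014) cannot simply be dropped.

\medskip
\textbf{Remark 2.} \textit{The vectors in Theorem \ref{counter} can be given smooth positive densities. Take two independent copies of the system and change the sign of every $B_j$ in the second. In each copy add to $X_j$ an independent $N(0,h_j^2I)$ vector, where $h_j>0$ and $\sum h_j(\|A_j\|+\|B_j\|)<\infty$. The Gaussian parts of the two combined forms are uncorrelated, so the forms remain independent. By Cram\'er's theorem the new vectors are still not Gaussian.}

\section{Identification in source separation and blind deconvolution}

Comon (1994) derived identification of finitely many independent sources from the Skitovich--Darmois theorem. With Theorem \ref{main} the same reasoning applies to countably many sources.

\medskip
\textbf{Corollary 1.} \textit{Let $\xi_j$, $j\in\mathbb{Z}$, be independent real or complex random variables, none of them Gaussian. Suppose that the series $\eta_t=\sum_jc_{tj}\xi_j$, $t\in\mathbb{Z}$, converge almost surely in a fixed order of summation and that the $\eta_t$ are pairwise independent. Then each $\xi_j$ has a nonzero coefficient in at most one $\eta_t$. In the model (\ref{filter}) the filter $c$ has at most one nonzero coefficient.}
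\medskip

\begin{proof}
For $t\neq t'$ Theorem \ref{main} gives $c_{tj}c_{t'j}=0$ for all $j$. In the model (\ref{filter}), taking $j=0$ gives $c_tc_{t'}=0$.
\end{proof}

So a nonzero combined filter that restores pairwise independence returns the input up to scale and delay. For identically distributed inputs with finite variance, uniqueness results of this kind are in Donoho (1981) and Cheng (1992). Corollary 1 allows the inputs to have different distributions and no moments, and it requires nothing of the filter beyond convergence of the output.

\section{Conclusion}

The Skitovich--Darmois theorem holds for all convergent infinite linear forms with real or complex coefficients. Treating the independence equation in generalized functions made it possible to differentiate first and to obtain moments afterwards. Two families of cumulant equations for $\sqrt{a_jb_j}\,X_j$ then took the place of the bound on the ratios of the coefficients. For arbitrary nonsingular matrix coefficients, the extension to infinite forms holds in dimension one and fails in every higher dimension.

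\section*{References}

\begin{description}
\item Cheng, Q. (1992) On the unique representation of non-Gaussian linear processes. \textit{Annals of Statistics} 20, 1143--1145.

\item Comon, P. (1994) Independent component analysis, a new concept? \textit{Signal Processing} 36, 287--314.

\item Darmois, G. (1953) Analyse g\'en\'erale des liaisons stochastiques. \textit{Revue de l'Institut International de Statistique} 21, 2--8.

\item Donoho, D. (1981) On minimum entropy deconvolution. In \textit{Applied Time Series Analysis II}, 565--608. Academic Press.

\item Eriksson, J. and V. Koivunen (2006) Complex random vectors and ICA models: identifiability, uniqueness and separability. \textit{IEEE Transactions on Information Theory} 52, 1017--1029.

\item Feldman, G. (2026) A group analogue of the Ghurye--Olkin--Ibragimov theorem. arXiv:2609.19346.

\item Forr\'e, P. (2026) Foundations of independent component analysis. arXiv:2608.13229.

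\item Ghurye, S.G. and I. Olkin (1962) A characterization of the multivariate normal distribution. \textit{Annals of Mathematical Statistics} 33, 533--541.

\item Ibragimov, I.A. (2013) On the Skitovich--Darmois--Ramachandran theorem. \textit{Theory of Probability and its Applications} 57, 368--374.

\item Ibragimov, I.A. (2014) On the Ghurye--Olkin--Zinger theorem. \textit{Journal of Mathematical Sciences} 199, 174--183.

\item Kagan, A.M., Yu.V. Linnik and C.R. Rao (1973) \textit{Characterization Problems in Mathematical Statistics}. Wiley.

\item Lukacs, E. (1968) Contributions to a problem of D. van Dantzig. \textit{Theory of Probability and its Applications} 13, 116--127.

\item Lukacs, E. (1970) \textit{Characteristic Functions}, 2nd ed. Griffin.

\item Mamay, L.V. (1960) On the theory of characteristic functions. \textit{Vestnik Leningradskogo Universiteta} 15, 85--99.

\item Ramachandran, B. (1967) \textit{Advanced Theory of Characteristic Functions}. Statistical Publishing Society.

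\item Schwartz, L. (1966) \textit{Th\'eorie des distributions}. Hermann.

\item Skitovich, V.P. (1954) Linear forms of independent random variables and the normal distribution law. \textit{Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya} 18, 185--200.

\item Whitney, H. (1943) Differentiable even functions. \textit{Duke Mathematical Journal} 10, 159--160.

\item Zinde-Walsh, V. (2014) Measurement error and deconvolution in spaces of generalized functions. \textit{Econometric Theory} 30, 1207--1246. First posted on arXiv in 2010.

\item Zinger, A.A. (1979) On the characterization of multidimensional normal law by the independence of linear statistics. \textit{Theory of Probability and its Applications} 24, 388--392.
\end{description}

\end{document}
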